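\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}
\newtheorem{notation}[equation]{Notation}

\newcommand\CC{\mathbb C}
\newcommand\EE{\mathbb E}
\newcommand\FF{\mathbb F}
\newcommand\LL{\mathbb L}
\newcommand\RR{\mathbb R}
\newcommand\TT{\mathbb T}
\newcommand\ZZ{\mathbb Z}
\newcommand\Sph{\mathbb S}
\newcommand\cA{\mathcal A}
\newcommand\cB{\mathcal B}
\newcommand\cE{\mathcal E}
\newcommand\cF{\mathcal F}
\newcommand\cL{\mathcal L}
\newcommand\cT{\mathcal T}
\newcommand\on{\operatorname}
\newcommand\mush{\mu\mathrm{sh}}
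\newcommand\Fuk{\on{Fuk}}
\newcommand\Perf{\on{Perf}}
\newcommand\Mod{\on{Mod}}
\newcommand\Sh{\on{Sh}}
\newcommand\Loc{\on{Loc}}
\newcommand\Sq{\on{Sq}}
\newcommand\id{\mathrm{id}}
\newcommand\Ldeg{\LL^m_{\mathrm{deg}}}

\begin{document}

\title{Local mirror symmetry over the sphere spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{53D37, 14J33, 55P43}

\begin{abstract}
We prove homological mirror symmetry for the Gross--Siebert local models over the sphere spectrum, taking microsheaves of spectra as the A-model. This is a case of a general formula, which computes the Fukaya category of $\{z_0\cdots z_m+W=c\}$ from the Fukaya--Seidel category of $W$, for any regular function $W$ on a stably polarized smooth affine variety. We also show that over the sphere, addition in the SYZ fibers does not extend to a monoidal structure on the Fukaya category of a local model.
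\end{abstract}

\maketitle

\section{Introduction}

The basic singular torus fibrations of the Gross--Siebert program live on the affine hypersurfaces
\[
X_{m,n}=\{z_0\cdots z_m=1+u_1+\cdots+u_n\}\subset\CC^{m+1}\times(\CC^\times)^n,\qquad m,n\geq1.
\]
Exchanging $m$ and $n$ dualizes the fibration. Gammage \cite[Theorem 1.2]{G} and Abouzaid--Sylvan \cite{AS} proved that the wrapped Fukaya category of $X_{m,n}$ is $\on{Coh}(X_{n,m})$. In this paper we lift that equivalence to the sphere spectrum $\Sph$, and we extend the calculation from $u_1+\cdots+u_n$ to an arbitrary Landau--Ginzburg potential.

For a stably polarized Weinstein manifold $X$ and an $\EE_\infty$-ring $k$, let $\Fuk(X;k)$ be the category of compact objects among microsheaves of $k$-modules on a skeleton of $X$ \cite{NS}. For discrete $k$, this is the split-closed derived wrapped Fukaya category, up to passing to the opposite category \cite[Theorem 1.4]{GPS3}. For $k=\Sph$ we take it as the definition, and we make no claim about a comparison with Floer homotopy theory. We polarize $X_{m,n}$ using its stable framing as a hypersurface in $\CC^{m+1}\times(\CC^\times)^n$.

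To lift the mirror, we solve its equation for $u_m$. Polynomial rings over $\Sph$ will always mean monoid algebras. Put
\[
A_{n,m}=\Sph[z_0,\dots,z_n,u_1^\pm,\dots,u_{m-1}^\pm]\big[(z_0\cdots z_n-1-u_1-\cdots-u_{m-1})^{-1}\big].
\]
This is an $\EE_\infty$-ring with homotopy groups $\ZZ[X_{n,m}]\otimes\pi_*\Sph$.

\begin{theorem}\label{thm:main}
There is an equivalence $\Fuk(X_{m,n};\Sph)\simeq\Perf(A_{n,m})$. More generally, $\Fuk(X_{m,n};k)\simeq\Perf(A_{n,m}\otimes k)$ for every $\EE_\infty$-ring $k$.
\end{theorem}

Now let $E$ be any smooth connected complex affine variety with a stable polarization, and let $W$ be a nonconstant regular function on $E$. We assume nothing about its critical points or its behavior at infinity. For $c\in\CC$ outside a finite set, consider
\begin{equation}\label{eq:X}
X=\{z_0\cdots z_m+W=c\}\subset\CC^{m+1}\times E,
\end{equation}
polarized by means of $TX\oplus\CC\cong\CC^{m+1}\oplus TE$. A fiber of $W$ near infinity defines a Weinstein pair $(E,F)$, whose construction we recall in \S\ref{sec:skel}. Let $\LL$ be its relative skeleton and $\partial\LL$ the skeleton of $F$. The microsheaf categories $\cE=\mush(\LL)$ and $\cF=\mush(\partial\LL)$ are the ind-completions of the Fukaya--Seidel category of $W$ and of $\Fuk(F)$. Restriction $r:\cE\to\cF$ has a left adjoint $r^\ell$, and the cofiber sequence
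\[
r^\ell r\longrightarrow\id\xrightarrow{\ \gamma\ }S
\]
defines the \emph{wrap-once functor} $S$. Let $\cT$ be the category of pairs $(M\in\cE,\ \phi:SM\to M)$, that is, of modules over the tensor algebra of $S$. For such a pair, put $w=\phi\circ\gamma:M\to M$.

\begin{theorem}\label{thm:general}
Over any $\EE_\infty$-ring, $\on{Ind}\Fuk(X)$ is equivalent to the category of objects of $\cT$ equipped with an action of $\ZZ^{m-1}=\langle u_1,\dots,u_{m-1}\rangle$ for which
\[
w-1-u_1-\cdots-u_{m-1}
\]
is invertible.
\end{theorem}

It is natural to ask for a monoidal form of Theorem \ref{thm:main}. The skeleton of $X_{m,n}$ contains an SYZ fiber $\TT=T^n\times T^m$. The inclusion of microsheaves supported on $\TT$ has a left adjoint, the Viterbo restriction
\begin{equation}\label{eq:viterbo}
\Fuk(X_{m,n};k)\longrightarrow\Fuk(T^*\TT;k)=\Perf(k[\ZZ^{m+n}]).
\end{equation}
Addition in $\TT$ gives the target its standard tensor product. For discrete $k$, the functor \eqref{eq:viterbo} is mirror to restriction to an open torus, so it is symmetric monoidal for the tensor product on the mirror. Over the sphere this fails for every possible product.

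\begin{theorem}\label{thm:nogo}
There is no monoidal structure on $\Fuk(X_{m,n};\Sph)$, symmetric or not, for which \eqref{eq:viterbo} is a monoidal functor.
\end{theorem}

The geometric input is a calculation of the skeleton of $X$. For an angle $\theta$, let
\[
\LL_\theta=\{|z_0|=\cdots=|z_m|,\ z_0\cdots z_m\in e^{i\theta}\RR_{\geq0}\}\subset\CC^{m+1}.
\]
This is a Lagrangian cone on a torus $T^m$, and we write $\Ldeg=\LL_0$. Let $\LL_{\CC}\subset T^*S^1$ be the union of the zero section and one positive cotangent ray, and put $\LL_{\CC^n}=(\LL_\CC)^n$.

\begin{theorem}\label{thm:skeleton}
A stably polarized Liouville pair $(E,F)$ determines, up to deformation, a stably polarized Liouville domain $J_m(E,F)$ which depends only on the deformation class of the pair. Its skeleton has an open cover
\[
\cL_1\cong\LL\times T^m,\qquad\cL_2\cong\partial\LL\times\Ldeg,\qquad\cL_1\cap\cL_2\cong\partial\LL\times\RR\times T^m.
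\]
If $(E,F)$ is the pair of a potential $W$, then $J_m(E,F)$ is deformation equivalent to \eqref{eq:X}. The pair of $u_1+\cdots+u_n$ on $(\CC^\times)^n$ deforms to one with relative skeleton $\LL_{\CC^n}$.
\end{theorem}

\begin{remark}
For $X_{m,n}$, this cover and the strategy of gluing along it are due to Gammage \cite{G}. We reprove his skeleton theorem in order to keep track of polarizations and to allow general $W$. The category $\mush(\Ldeg)$ was computed over $\CC$ by Nadler \cite{N1}, and we use his result. Rotating the angle $\theta$, as we do in \S\ref{sec:gluing}, is also his idea; compare \cite{Sy,KL1}. Over $\Sph$, the relation $1+u_1+\cdots+u_m=0$ that he found can acquire corrections from the stable stems. Proposition \ref{prop:straighten} removes them by a change of coordinates which is only a map of $\EE_1$-rings, and Theorem \ref{thm:nogo} shows that some such loss of commutativity is unavoidable.

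Mirror symmetry over $\Sph$ for smooth projective toric varieties is due to Bai--Hu \cite{BH}. The case $m=1$ of Theorem \ref{thm:general} has antecedents in Seidel's work on suspensions of Lefschetz fibrations \cite{S2}, in the work of Lekili--Ueda on double suspensions of invertible polynomials \cite{LU}, and in the work of Fang--Sun--Zhou on conic bundles over tori \cite{FSZ}.
\end{remark}

In \S\ref{sec:gluing} we deduce Theorems \ref{thm:main} and \ref{thm:general} from Theorem \ref{thm:skeleton}, which is proved in \S\ref{sec:skel}. In \S\ref{sec:syz} we relate Theorem \ref{thm:general} to non-toric blowups and prove Theorem \ref{thm:nogo}.

\begin{example}
For the focus-focus singularity, $A_{1,1}=\Sph[z_0,z_1][(z_0z_1-1)^{-1}]$. The functor \eqref{eq:viterbo} inverts $z_1$, and in the resulting ring $\Sph[z_1^\pm,u^\pm]$ we have $z_0=(1+u)/z_1$. Every $\EE_2$-ring has a squaring operation $\pi_0\to\pi_1$. In this group ring it sends $z_0$ to $\eta u/z_1^2$, where $\eta$ is the Hopf class. That element has a pole on the mirror, and the pole is the obstruction in Theorem \ref{thm:nogo}.
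\end{example}

\section{Gluing microsheaves of spectra}\label{sec:gluing}

We begin with the facts about microsheaves that we will use. The cited constructions allow spectra, or modules over an $\EE_\infty$-ring, as coefficients.

\begin{notation}
Coefficients are spectra unless stated otherwise, and modules are left modules. A conic isotropic subset of an exact symplectic manifold is \emph{tame} if its lift to the contactization is Whitney stratified and is subanalytic in suitable local Darboux charts. A Weinstein pair can be deformed so that its relative skeleton is tame \cite[\S7.7]{GPS3}, and we always do this before taking microsheaves. We write
\[
R=\Sph[u_1^\pm,\dots,u_m^\pm],\qquad\Sigma=1+u_1+\cdots+u_m.
\]
\end{notation}

\begin{enumerate}
\item[(M1)] On a tame subset of a stably polarized exact symplectic manifold, $\mush$ is a sheaf of presentable stable categories whose restriction functors preserve limits and colimits. It is invariant under contactomorphisms of the contactization and homotopies of the polarization, and it is locally constant along the Liouville flow. On a smooth Lagrangian whose tangent planes are homotopic to the polarization, it is the sheaf of local systems. For a conic Lagrangian $\Lambda\subset T^*M$ with the fiber polarization, $\mush(\Lambda)=\Sh_\Lambda(M)$. See \cite{NS} and \cite[\S2]{KL2}.
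\item[(M2)] Liouville domains with tame skeleta that are deformation equivalent have equivalent categories of microsheaves on their skeleta. See \cite[Theorem 1.3]{NS} and the footnote there, which records the extension by Li \cite{Li} to arbitrary Liouville homotopies.
\item[(M3)] External product gives equivalences $\mush(U)\otimes\mush(U')\simeq\mush(U\times U')$ for open subsets of tame isotropics, compatibly with restriction \cite[\S3]{KL2}, \cite{LNS}.
\item[(M4)] Suppose a closed subanalytic Legendrian $\Lambda\subset S^*M$ meets the cosphere over $x$ in a single point. The stalk of $\mush$ at that point is the stalk of $\Sh_\Lambda$ at $x$ modulo constant sheaves \cite[\S7]{NS}.
\item[(M5)] Let $M$ be compact and let $\Lambda_0$ be a component of a compact analytic Legendrian $\Lambda\subset S^*M$. The left adjoint of $\Sh_\Lambda(M)\to\mush(\Lambda_0)$ is the \emph{doubling} functor followed by positive wrapping into $\Lambda$ \cite{Kuo,KL1}. Doubling is fully faithful. The double of $G$ is supported near the front of $\Lambda_0$ and is microsupported on small negative and positive pushoffs of $\Lambda_0$, where it microlocalizes to shifts of $G$. If a nonnegative contact isotopy keeps the microsupport of a sheaf off $\Lambda$ until the last moment, and then carries it into $\Lambda$, the wrapping is the image of the sheaf under this isotopy.
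\end{enumerate}

\begin{proposition}\label{prop:cone}
The restriction $\mush(\Ldeg)\to\mush(\Ldeg\setminus0)$ is equivalent to restriction of scalars along a map of $\EE_1$-rings $\rho:R\to P$. On homotopy groups, $\rho$ is surjective with kernel $\Sigma\cdot\pi_*R$. For coefficients in $k$, the restriction is given by $\rho\otimes k$.
\end{proposition}

\begin{proof}
The tangent planes of $\LL_\theta\setminus0$ are the translates of one plane by the diagonal torus $T^m\subset SU(m+1)$. The inclusion $T^m\to U(m+1)$ is nullhomotopic, because $\on{diag}(t_0,\dots,t_m)$ is homotopic to $\on{diag}(t_0\cdots t_m,1,\dots,1)$. Hence $\mush(\LL_\theta\setminus0)\simeq\Loc(T^m)=\Mod_R$. By involutivity, no nonzero microsheaf is supported at the vertex, so restriction is conservative. By (M1) and the Barr--Beck theorem, it is restriction of scalars along some $\rho:R\to P$. As an $R$-module, $P$ is the restriction of the object corepresenting a microstalk. We will construct this object. All the $\LL_\theta$ are unitarily equivalent, so we may choose $\theta$ freely.

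\emph{Step 1: a sheaf model.} Write $z=x+iy$. Identify the contactization of $\CC^{m+1}$ with
\[
J^1\RR^{m+1}=\{\tau>0\}\subset S^*(\RR^{m+1}_x\times\RR_t),
\]
where $\tau$ is dual to $t$, in such a way that $\LL_\theta$ lifts to the Legendrian $\widetilde\LL_\theta$ on which $t=x\cdot y/2$. Call $\theta$ \emph{good} if $\LL_\theta\cap i\RR^{m+1}=0$. This excludes only two antipodal angles. Let $\Theta$ be a finite set of good angles, and let $\LL_\Theta$ and $\widetilde\LL_\Theta$ be the corresponding unions.

The set $\widetilde\LL_\Theta$ is closed in the cosphere bundle, and its only point over $\{x=0\}$ is the covector $dt$ at the origin. It annihilates the generator of the dilation $(x,t)\mapsto(sx,s^2t)$, so sheaves microsupported on it are constant along dilation orbits. Since $\mush(\LL_\Theta)$ equals its stalk at the vertex, (M4) gives
\begin{equation}\label{eq:model}
\mush(\LL_\Theta)\simeq\Sh_{\widetilde\LL_\Theta}(\RR^{m+2})/\Loc.
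\end{equation}
This quotient is also the full subcategory of sheaves with zero stalk at the origin. The microsupport of a sheaf of $k$-modules is that of the underlying sheaf of spectra, so the assertion about $k$ follows.

\emph{Step 2: corepresentatives on three cones.} Let $q:\RR^{m+2}\setminus0\to M\cong S^{m+1}$ be the quotient by dilation. The complement of the two poles $\{x=0\}$ in $M$ is $S^m\times\RR$. For good $\theta$, the Legendrian $\Lambda_\theta\subset S^*M$ determined by $\widetilde\LL_\theta$ is the image of $\LL_\theta\cap S^{2m+1}$ under a contactomorphism
\[
S^{2m+1}\setminus i\RR^{m+1}\cong J^1S^m.
\]
So the $\Lambda_\theta$ are disjoint tori, and they move by the Reeb flow of the round sphere as $\theta$ varies. Choose three equally spaced good angles $\Theta=\{\theta_0,\theta_1,\theta_2\}$ such that the short arc from $\theta_0$ to $\theta_1$ consists of good angles and gives a positive isotopy. Let $r_j$ denote restriction to $\LL_{\theta_j}\setminus0$.

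Apply (M5) to the free $R$-module of rank one on $\Lambda_{\theta_0}$. Move the negative pushoff forward to $\Lambda_{\theta_0}$, and move the positive pushoff along the arc to $\Lambda_{\theta_1}$. This can be done away from the cospheres over the poles. We obtain a sheaf $D$ on $M$ which vanishes near the poles, is microsupported on $\Lambda_{\theta_0}\cup\Lambda_{\theta_1}$, and corepresents a microstalk at $\Lambda_{\theta_0}$ on $\Sh_{\Lambda_\Theta}(M)$. Its two microlocalizations are free of rank one, up to shift. Since doubling is fully faithful, the tautological element generates the first of them.

Let $\cA_0$ be the extension by zero of $q^*D$ to $\RR^{m+2}$. It is the colimit of its extensions by zero from the sets $\{|x|>\delta\}$, so its microsupport lies in $\{\tau\geq0\}$. Outside $\widetilde\LL_\Theta$, this microsupport is contained in the connected Legendrian $S^*_0\RR^{m+2}\setminus\{dt\}$ and misses the point $-dt$. By involutivity it misses that whole Legendrian. Thus $\cA_0\in\Sh_{\widetilde\LL_\Theta}(\RR^{m+2})$, and by adjunction it corepresents a microstalk at $\LL_{\theta_0}$. In particular it is left orthogonal to constant sheaves, so it corepresents the same microstalk on \eqref{eq:model}.

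Multiplying $z_0$ by a cube root of unity permutes the three cones. We therefore have objects $\cA_j\in\mush(\LL_\Theta)$, for $j\in\ZZ/3$, with the following properties. The object $\cA_j$ corepresents a microstalk at $\LL_{\theta_j}$; the module $r_j\cA_j$ is freely generated by the tautological element; $r_{j+1}\cA_j$ is a shifted free module of rank one; and $r_{j+2}\cA_j=0$.

\emph{Step 3: going around the circle.} A generator of $r_1\cA_0$ gives a map from a shift of $\cA_1$ to $\cA_0$ which is an equivalence under $r_1$. Its cofiber $\cB$ has $r_0\cB=R$ and $r_1\cB=0$, while $r_2\cB$ is shifted free of rank one. A generator of $r_2\cB$ gives a map from a shift of $\cA_2$ to $\cB$. Its cofiber $\cB'$ has $r_1\cB'=r_2\cB'=0$, so it is supported on $\LL_{\theta_0}$. Both $\cA_1$ and $\cA_2$ are left orthogonal to objects supported there. Hence $\cB'$ corepresents the microstalk on $\mush(\LL_{\theta_0})$, and applying $r_0$ gives a cofiber sequence of $R$-modules
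\[
R[d]\xrightarrow{\ g\ }R\xrightarrow{\ \rho\ }P
\]
for some $d\in\ZZ$ and $g\in\pi_dR$.

\emph{Step 4: identifying $g$.} Nadler's theorem (\cite[Corollary 1.8]{N1}, in the form \cite[Theorem 2.7]{G}) says that $\rho\otimes\CC$ is the quotient of $\CC[u_1^\pm,\dots,u_m^\pm]$ by $\Sigma$, up to an automorphism of the torus. Thus $g$ is rationally nonzero, so $d=0$. Moreover $g$ is an integral Laurent polynomial with $m+1$ terms, whose exponents are the vertices of a unimodular simplex.

Permutations of $z_0,\dots,z_m$ act on the restriction functor. On $\Loc(T^m)$ they act by pushforward followed by tensoring with an invertible local system. So they preserve the ideal $(g)=\on{Ann}\pi_0P$, up to changing the signs of the variables. They therefore permute the vertices of the simplex, up to translation, and preserve the absolute values of the coefficients. This action on $m+1$ vertices is faithful, since the action on $H_1(T^m)$ is faithful; hence it is transitive. After changing the basis of $H_1(T^m)$, changing signs, and multiplying $g$ by a unit, we have $g=\ell\Sigma$ for an integer $\ell>0$.

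Suppose a prime $p$ divides $\ell$. The ring $P\otimes\ZZ$ is the discrete ring $\ZZ[u^\pm]/(g)$, so $P\otimes\FF_p$ is an exterior algebra over $\FF_p[u^\pm]$ on a generator of homological degree one. Its one-dimensional augmentation module has an infinite-dimensional Ext algebra. But under \eqref{eq:model}, this module is a sheaf with finite-dimensional microstalks and zero stalk at the origin. Such a sheaf is constructible with finite-dimensional stalks \cite[\S4]{GPS3}. Being constant along dilation orbits, it has a finite-dimensional Ext algebra. This contradiction shows that $\ell=1$. Finally, $\Sigma$ is monic in $u_m$, so it acts injectively on $\pi_*R$ and $\pi_*P=\pi_*R/\Sigma$.
\end{proof}

Homotopy groups do not in general determine a map of ring spectra. For $\rho$, they determine it up to a change of coordinates.

\begin{proposition}\label{prop:straighten}
Let $Q=\Sph[u_1^\pm,\dots,u_{m-1}^\pm]$ and $h=1+u_1+\cdots+u_{m-1}$. As an arrow in the category of $\EE_1$-rings, $\rho$ is equivalent to
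\[
Q[w][(w-h)^{-1}]\longrightarrow Q[h^{-1}],\qquad w\mapsto0.
\]
On $\pi_0$, the equivalence is the identity on $Q$ and takes $w$ to $\Sigma$.
\end{proposition}

\begin{proof}
The ring $Q[w]$ is the tensor algebra of the diagonal $Q$-bimodule. So if $B$ is an $\EE_1$-ring under $Q$, maps $Q[w]\to B$ under $Q$ are classified by $\pi_0$ of
\[
\mathfrak Z(B)=\on{map}_{Q\text{-}Q}(Q,B)=B^{h\ZZ^{m-1}},
\]
the homotopy fixed points of conjugation. There is a spectral sequence
\[
H^s(\ZZ^{m-1};\pi_tB)\Longrightarrow\pi_{t-s}\mathfrak Z(B)
\]
with finitely many columns, whose edge map records the image of $w$ in $\pi_0B$.

For $B=R$ the action is trivial, and the spectral sequence degenerates because a torus splits stably into spheres. The action on $\pi_*P$ is also trivial, and $\rho$ is surjective on homotopy groups, so $\rho$ is surjective on second pages. It follows that the spectral sequence for $P$ degenerates, and that $\rho$ is surjective on each step of the filtration.

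Lift $\Sigma$ to $\pi_0\mathfrak Z(R)$. Its image in $\pi_0\mathfrak Z(P)$ has positive filtration. Subtracting a preimage of positive filtration, we obtain a lift of $\Sigma$ which maps to zero in $\pi_0\mathfrak Z(P)$. This gives a commutative square of $\EE_1$-rings
\[
\begin{array}{ccc}
Q[w]&\longrightarrow&R\\
{\scriptstyle w\mapsto0}\big\downarrow&&\big\downarrow{\scriptstyle\rho}\\
Q&\longrightarrow&P.
\end{array}
\]
The top map takes $w-h$ to the unit $u_m$. By the universal property of Ore localization \cite[\S7.2.3]{HA}, we may invert $w-h$ and its image $-h$ in the left column. The horizontal maps then become isomorphisms on homotopy groups.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
We prove the statement for $J_m(E,F)$, where $(E,F)$ is any stably polarized pair with tame relative skeleton. By Theorem \ref{thm:skeleton} and (M2), this covers $X$. We write the proof over $\Sph$; for other coefficients, tensor the rings with $k$.

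The product decompositions in Theorem \ref{thm:skeleton} come from compatible product decompositions of polarized exact symplectic neighborhoods (Lemma \ref{lem:join}). By descent, (M3), and Proposition \ref{prop:cone}, microsheaves on the skeleton form the category
\begin{equation}\label{eq:glue}
\Mod_R(\cE)\times_{\Mod_R(\cF)}\Mod_P(\cF).
\end{equation}
Here we use $\cE\otimes\Mod_R=\Mod_R(\cE)$. Modules over a localization are the modules on which the inverted element acts invertibly. So Proposition \ref{prop:straighten} identifies \eqref{eq:glue} with the full subcategory on which $w-h$ is invertible in
\[
\Mod_{Q[w]}(\cE)\times_{\Mod_{Q[w]}(\cF)}\Mod_Q(\cF)=\Mod_Q(\cT'),
\]
where
\[
\cT'=\Mod_{\Sph[w]}(\cE)\times_{\Mod_{\Sph[w]}(\cF)}\cF.
\]
An object of $\cT'$ is an object $M\in\cE$ with an endomorphism $w$ and a nullhomotopy of $r(w)$. By adjunction, the last datum is a nullhomotopy of the composite $r^\ell rM\to M\xrightarrow{w}M$. Equivalently, it is a factorization $w=\phi\circ\gamma$ through $SM$. This correspondence is natural, and it applies equally to diagrams $M:K\to\cE$ indexed by any $\infty$-category $K$. Hence $\cT'\simeq\cT$. A $Q$-module structure is an action of $\ZZ^{m-1}$, which completes the proof.
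\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
After rescaling coordinates, $X_{m,n}$ is the hypersurface \eqref{eq:X} for $W=u_1+\cdots+u_n$ and any $c\neq0$. So we may take $\LL=\LL_{\CC^n}$, with the fiber polarization.

First let $n=1$. A sheaf on $S^1$ microsupported in $\LL_\CC$ is constructible with respect to a point, and one of its two generization maps is invertible. Thus $\cE=\Mod_{\Sph[z]}$. Up to shift, $r$ is the fiber of $z$. This is the right adjoint of restriction of scalars along the $\EE_\infty$-map $\Sph[z]\to\Sph$, $z\mapsto0$. So $r^\ell r$ is the internal Hom out of $\Sph[z]/z$. It follows that $S\simeq\id$, with $\gamma$ given by $z$.

For general $n$, (M3) gives $\cE=\Mod_{\Sph[z_1,\dots,z_n]}$. For an open set $U\subset\LL$, put $\Gamma_U=r_U^\ell r_U$, where $r_U$ is restriction to $U$. Maps $\Gamma_UM\to M'$ are the sections over $U$ of the sheaf of morphisms from $M$ to $M'$, so $U\mapsto\Gamma_U$ is a cosheaf of functors. The complement of the zero section in $\LL$ is covered by the sets $U_j$ on which the $j$th momentum is positive. Hence $S$ is the total cofiber of the cube $I\mapsto\Gamma_{\bigcap_{j\in I}U_j}$. By (M3), this cube is the tensor product of $n$ copies of the arrow $r^\ell r\to\id$ for $n=1$. Therefore $S\simeq\id$ and $\gamma=z_1\cdots z_n$.

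Writing $z_0$ for $\phi$, we get $\cT=\Mod_{\Sph[z_0,\dots,z_n]}$ and $w=z_0\cdots z_n$. Theorem \ref{thm:general} now identifies the microsheaf category with $\Mod_{A_{n,m}}$, and we pass to compact objects. The same argument works over $k$.
\end{proof}

\section{Constructing the skeleton}\label{sec:skel}

We write $d^c\varphi=-d\varphi\circ J$. Liouville domains may have corners, provided that the Liouville field points outward along every face. The skeleton of a domain is the set of points whose forward orbits stay in it. Polarizations are carried along all deformations.

Let $T^m\subset SU(m+1)$ act on $\CC^{m+1}$, and put $\mu=(|z_j|^2-|z_0|^2)_{j=1}^m$. On $\mu^{-1}(0)$ we have $|z|^2=\sigma(z_0\cdots z_m)$, where
\[
\sigma(\zeta)=(m+1)|\zeta|^{2/(m+1)}.
\]
Given a small $\delta>0$, choose a nondecreasing cutoff function $\chi(|\zeta|)$ which is $0$ near $0$ and $1$ for $|\zeta|\geq\delta$. Set
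\[
\nu=(1-\chi)\sigma+\chi\,\sigma(\delta),\qquad\kappa=\sigma-\nu.
\]
Then $\nu$ is a nonnegative nondecreasing function of $|\zeta|$, constant for $|\zeta|\geq\delta$. The function $\kappa$ is smooth and has bounded Laplacian.

If $(E,\lambda)$ is an exact symplectic manifold and $f:E\to\CC$ vanishes transversally, we equip the hypersurface $\{z_0\cdots z_m=f\}$ with the $T^m$-invariant form
\begin{equation}\label{eq:form}
\widetilde\lambda=\lambda+\epsilon\,d^c|z|^2-\epsilon f^*d^c\kappa.
\end{equation}
Its moment map is $2\epsilon\mu$. So wherever $d\widetilde\lambda$ is nondegenerate, the Liouville field $Z$ satisfies $Z\mu=\mu$, and bounded orbits lie in $\mu^{-1}(0)$. The flow descends to $\mu^{-1}(0)/T^m=E$. This \emph{reduced flow} is the Liouville flow of $\lambda+\epsilon f^*d^c\nu$ on $\{f\neq0\}$. On the fixed locus $\{f=0\}$, it is the Liouville flow of the restriction of $\lambda$.

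We now define $J_m(E,F)$. Realize $F$ in the boundary of a Liouville domain $E_0\subset E$, and put
\[
\Box=\{v\in\CC:\ |v|\geq1-2\delta,\ 0<\on{Re}v\leq1+2\delta,\ |\on{Im}v|\leq2\delta\}.
\]
For small $\delta$, the neighborhood theorem for Liouville hypersurfaces \cite[\S2]{El} provides a \emph{collar}. This is an embedding in $E$ of a neighborhood of $F\times\Box$, in which $E_0$ is $\{|v|\leq1-2\delta\}$, the hypersurface is $F\times\{1-2\delta\}$, and
\[
\lambda=\lambda_F+d^c\psi(v)
\]
for a strictly subharmonic function $\psi$ of $|v|$ with positive radial derivative. Let $E^+=E_0\cup(F\times\Box)$. Choose a smooth function $f$ on $E^+$ with $f=1-v$ on $F\times\Box$ and $\on{Re}f>\delta$ on $E_0$. Define
\[
J_m(E,F)=\{z_0\cdots z_m=f,\ |\mu|\leq a\}\subset\CC^{m+1}\times E^+,
\]
with the form \eqref{eq:form}.

\begin{lemma}\label{lem:join}
If $\epsilon$ and then $a$ are small, $J_m(E,F)$ is a stably polarized Liouville domain whose deformation class depends only on that of $(E,F)$. For suitable $f$, its skeleton has the cover in Theorem \ref{thm:skeleton}, in the following precise sense.

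Near $\cL_1$ the domain is $E\times T^*T^m$, and near $\cL_2$ it is $F\times B$ for an exact symplectic manifold $B$. These are products of polarized exact symplectic manifolds, and on the overlap they give the same triple product. Moreover $\cL_2=\partial\LL\times\LL_B$, where $\LL_B\subset B$ is a cone on $T^m$, smooth away from its vertex. The germ of $\LL_B$ at the vertex is contactomorphic, in the contactization, to that of $\Ldeg$.
\end{lemma}

\begin{proof}
For small $\epsilon$, the differential of \eqref{eq:form} is symplectic on $\CC^{m+1}\times E^+$. Over $F\times\Box$, the hypersurface is the product of $F$ with a K\"ahler manifold. Over $E_0$, the action is free and the reduced form is $d\lambda$, so the hypersurface is symplectic near $\mu^{-1}(0)$. Its equation trivializes its normal bundle, and so it inherits a stable polarization.

The reduced flow agrees with the flow of $\lambda$ wherever $|f|\geq\delta$, and it is a product on $F\times\Box$. Hence it points outward along every face of $E^+$. Together with $Z\mu=\mu$, this shows that we have a Liouville domain for small $a$. The function $f$ is chosen from a convex set, and collars exist in families and are unique up to deformation after shrinking $\delta$. This proves deformation invariance.

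On $\Box$, the reduced flow fixes $v=1$, and elsewhere it is the gradient flow of $\psi(v)+\epsilon\nu(1-v)$ for a conformal metric. The summands are nondecreasing functions of the distances to $0$ and to $1$, and the first has positive derivative. So $|\on{Im}v|$ strictly increases off the real axis, and $v$ strictly increases on the real axis to the right of $1$. Thus the points which stay in $\Box$ are exactly those of $[1-2\delta,1]$. An orbit leaving $E_0$ cannot return to it. It follows that the skeleton is the preimage in $\mu^{-1}(0)$ of
\[
(\LL\cap E_0)\cup\big(\partial\LL\times[1-2\delta,1]\big).
\]

Near this set, choose $f$ as follows. In the collar, let it be a function $f_0(v)$ which is real on the real axis and becomes equal to $1$ slightly inside $E_0$. Elsewhere let $f=1$. Where $f=1$, the domain is the product of $E$ with $\{z_0\cdots z_m=1\}\cong T^*T^m$. In the collar it is the product of $F$ with $B=\{z_0\cdots z_m=f_0(v)\}$. The polarizations split in the same way. This gives the cover, with $\LL_B$ the preimage of a real interval ending at $v=1$.

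Near its vertex, $\LL_B$ equals $\Ldeg$ in the coordinates $z$, and the form on $B$ is $\epsilon d^c|z|^2+\beta$. Here $\beta$ is the pullback of $d^c(\psi(v)-\epsilon\kappa(1-v))$ under $v=1-z_0\cdots z_m$. Thus $d\beta$ is semipositive, and $\beta$ vanishes at the origin and on the tangent spaces of $\Ldeg$. The Moser vector field for the family $\epsilon d^c|z|^2+s\beta$ is therefore tangent to $\Ldeg$ and zero at its vertex. Its flow identifies the two primitives up to an exact form $dH$, with $H=0$ on $\Ldeg$. It lifts to the required contactomorphism. Since $\LL_B$ is contractible, all polarizations near it are homotopic.
\end{proof}

We turn to the hypersurface \eqref{eq:X}. Embed $E$ as a closed subvariety of an affine space so that $W$ is the restriction of a linear function, and let $\varphi$ be the squared norm. We will use the following standard observation.

\begin{lemma}\label{lem:curve}
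Let $\varphi_0,\varphi_1$ be smooth functions on a smooth affine variety, definable in the o-minimal structure $\RR_{\exp}$. At points where both are sufficiently large, no convex combination of $d\varphi_0$ and $d\varphi_1$ vanishes.
\end{lemma}

\begin{proof}
Otherwise, curve selection gives a definable curve of such points along which both functions tend to $+\infty$. By monotonicity, both eventually have positive derivative along it, which is a contradiction.
\end{proof}

In particular, all definable exhausting strictly plurisubharmonic functions on an affine variety give deformation equivalent Liouville domains. We take the cutoff $\chi$ to be definable.

Outside a finite set of values $c$, the varieties \eqref{eq:X} have a simultaneous normal crossing compactification, and so they are deformation equivalent \cite[\S4]{S1}. We may thus choose $c$ conveniently. By Lemma \ref{lem:curve}, there is an $R_0$ such that no convex combination of $d\varphi$ and $d|W|^2$ vanishes on $\{|W|\geq R_0\}$. The largest critical value of $\varphi$ on the fiber $W^{-1}(v)$ is a finite semialgebraic function of $v$, so it is bounded near a general point. Choose such a point $c$ with $|c|>2R_0$. Choose $b$ larger than the critical values of $\varphi$ on $E$ and on all fibers near $c$. Rescale $W$ so that $c=1$, and put
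\[
F=W^{-1}(1)\cap\{\varphi\leq b\},\qquad
\psi(v)=\begin{cases}K\varrho\, e^{-1/\varrho}&\text{if }\varrho:=|v|^2-\tfrac14>0,\\0&\text{otherwise.}\end{cases}
\]
The function $\varphi+\psi(W)$ is a K\"ahler potential with the same critical points as $\varphi$. For large $K$, we will see that
\begin{equation}\label{eq:pair}
\{|W|\leq1,\ \varphi+\psi(W)\leq b+1+\psi(1)\}
\end{equation}
is a Liouville domain for this potential. It contains all the critical points, and has $F$ in its boundary. This is the \emph{pair of $W$}; compare \cite[\S2]{J}. Our results hold for any choices made in its construction.

\begin{proposition}\label{prop:hypersurface}
The variety $X=\{z_0\cdots z_m=1-W\}$ is deformation equivalent to $J_m(E,F)$.
\end{proposition}

\begin{proof}
\emph{Step 1: making the fibration a product near $F$.} For a small disc $U'$ around $1$, trivialize
\[
C=W^{-1}(U')\cap\{\varphi\leq b+2\}\cong F'\times U'
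\]
so that $\varphi$ is independent of $v\in U'$ wherever $\varphi\geq b$. Let $\lambda'$ and $\varphi'$ be the pullbacks to $C$ of the restrictions of $d^c\varphi$ and $\varphi$ to $F'\times\{1\}$. Choose a cutoff $\chi_C$ supported in $C$ and equal to $1$ on $\{\varphi\leq b+1\}$ over a smaller disc $U$. Take it to be the product of a fixed function of $\varphi$ and a function of $v$. For $0\leq s\leq1$, set
\[
\alpha_s=d^c\varphi+s\chi_C(\lambda'-d^c\varphi),\qquad\varphi_s=\varphi+s\chi_C(\varphi'-\varphi).
\]
If $U'$ is small, the restriction of $\alpha_s$ to each fiber in $C$ is $C^1$-close to $\lambda'$. It therefore has a Liouville field $Z^{\mathrm{fib}}$, and $Z^{\mathrm{fib}}\varphi_s$ has a positive lower bound on $C\cap\{\varphi\geq b\}$.

Let $\Psi$ be a function on the base. Split the tangent bundle into the fiber directions and their $d\alpha_s$-orthogonal complement. The form $\alpha_s+W^*d^c\Psi$ is symplectic wherever $\varpi+\Delta\Psi>0$, and its Liouville field satisfies
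\begin{equation}\label{eq:horizontal}
\begin{aligned}
dW(Z)&=\frac{V+\nabla\Psi}{\varpi+\Delta\Psi},\\
Z\big(\varphi_s+\Psi(W)\big)&=Z^{\mathrm{fib}}\varphi_s+\frac{\langle V+\nabla\Psi,\,V'+\nabla\Psi\rangle}{\varpi+\Delta\Psi}.
\end{aligned}
\end{equation}
Here $\varpi$, $V$ and $V'$ are the horizontal parts of $d\alpha_s$, $\alpha_s$ and $d\varphi_s$, expressed using the Euclidean structure of the base. They do not depend on $\Psi$, and they are bounded on the compact set $\{\frac34\leq|W|\leq2,\ \varphi\leq b+2\}$. On that set, the inner product in \eqref{eq:horizontal} is at least $\frac12|\nabla\Psi|^2-O(1)$.

Fix $\delta$ with $\Box\subset U$ and take $K$ large. For $\Psi=\psi$, both $|\nabla\Psi|$ and $\Delta\Psi$ have order $K$ on this compact set. So $\lambda_s=\alpha_s+W^*d^c\psi$ is symplectic, and its flow increases both $|W|$ and $\varphi_s+\psi(W)$ there. Outside $C$ the flow is the gradient flow of $\varphi+\psi(W)$. Consequently, for $1-2\delta\leq r\leq1$, the set
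\[
E(s,r)=\{|W|\leq r,\ \varphi_s+\psi(W)\leq b+1+\psi(r)\}
\]
is a Liouville domain for $\lambda_s$. These domains deform the pair \eqref{eq:pair} to $E_0=E(1,1-2\delta)$, which has the collar $F\times\Box\subset F\times U$. The function $f=1-W$ has $\on{Re}f\geq2\delta$ on $E_0$. So $J_m(E,F)$ is a subset of $X$, equipped with the form $\widetilde\lambda_1$ obtained from $\lambda_1$ by \eqref{eq:form}.

\emph{Step 2: deforming $X$.} The form $\widetilde\lambda_0$ on $X$ is $d^c$ of
\[
\Phi=\varphi+\psi(W)+\epsilon|z|^2-\epsilon\kappa(1-W).
\]
This function is strictly plurisubharmonic for small $\epsilon$, because $W$ is linear and $\Delta\kappa$ is bounded. It is exhausting, because $|z|^2\geq\sigma(f)\geq\kappa(f)$ on $X$. By Lemma \ref{lem:curve}, it defines the usual Liouville structure.

Each $\widetilde\lambda_s$ is symplectic. Indeed, over $C$ it is symplectic along $F'$. On the orthogonal complement of $F'$, identified with $\CC^{m+1}$, its differential is a K\"ahler form plus the pullback of a positive area form under $z_0\cdots z_m$. For large $b'$, the face $\Phi=b'$ of
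\[
X_0=\{\Phi\leq b',\ |\mu|\leq1\}
\]
does not meet the preimage of $C$. Since $Z\mu=\mu$ for every $s$, the set $X_0$ is a Liouville domain for every $\widetilde\lambda_s$. For $s=0$ its completion is $X$.

\emph{Step 3: comparing skeleta.} Take $s=1$ and $\Psi=\psi+\epsilon\nu(1-v)$. Since $\nu=\sigma-\kappa$ and $\sigma$ is subharmonic, we have $\Delta\Psi\geq\frac12\Delta\psi$ on $U'\setminus\{1\}$ for small $\epsilon$. We claim that $\varphi_1+\Psi(W)$ strictly increases along the reduced flow except at its rest points, and that these lie in the interior of $E^+$.

Outside $C$, the flow is a gradient flow. A critical point there with $|1-W|\geq\delta$ is a critical point of $\varphi$, and so lies in $E_0$. One with $|1-W|<\delta$ would be critical for $\varphi$ on its fiber, contrary to the choice of $b$. On the part of $C$ over $U'\setminus U$, we have $\Psi=\psi+\mathrm{const}$, and Step 1 applies. On $C\cap\{\varphi\geq b\}$, formula \eqref{eq:horizontal} bounds the derivative below by $Z^{\mathrm{fib}}\varphi_1-O(1/K)$. This is positive for large $K$, uniformly in $\epsilon$. Over $v=1$ itself the derivative is simply $Z^{\mathrm{fib}}\varphi_1$. Finally, on $F\times U$ the flow is a product of gradient flows, whose rest points lie in $\partial\LL\times[1-\delta,1]$. This proves the claim.

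Every bounded forward orbit of $\widetilde\lambda_1$ lies in $\mu^{-1}(0)$, and its image in $E$ accumulates at a rest point. So it enters $J_m(E,F)$ at arbitrarily late times. That domain is invariant under the backward flow, so it contains the whole orbit. Thus $X_0$ and $J_m(E,F)$ have the same skeleton, and hence the same completion. Throughout, $X$ has remained a symplectic hypersurface cut out by the same equation, so the polarizations agree.
\end{proof}

It remains to treat the potential of the local model. The skeleton below is the one found by Nadler \cite{N2}. Turning off small monomials is the tailoring method of Mikhalkin and Abouzaid, also used in \cite{G}.

\begin{proposition}\label{prop:pants}
The pair of $W=u_1+\cdots+u_n$ on $(\CC^\times)^n$ deforms to a pair in $T^*T^n$ with relative skeleton $\LL_{\CC^n}$.
\end{proposition}

\begin{proof}
Take $\varphi=\sum(|u_j|^2+|u_j|^{-2})$ and the fiber over a large $c>0$; here we do not rescale $W$. Then $d^c\varphi=\sum p_j\,d\theta_j$, with $\theta_j=\arg u_j$ and $p_j=2(|u_j|^2-|u_j|^{-2})$. Write $|u_j|=a_0(p_j)$.

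Let $a_1(p)$ be $0$ for $p\leq0$ and $\chi_1(p)\sqrt{p/2}$ for $p>0$. Here $\chi_1$ is nondecreasing, flat at $0$, positive for $p>0$, and equal to $1$ for $p\geq1$. Put $a_s=(1-s)a_0+sa_1$ and
\[
v_j=a_s(p_j)e^{i\theta_j},\qquad W_s=\sum v_j,\qquad H_s=W_s^{-1}(c).
\]
We have $pa_0'-a_0/2=-a_0/(a_0^4+1)$. It follows that $pa_s'-a_s/2$ is uniformly bounded. Also $a_sa_s'\geq0$, with a uniform positive lower bound for $p\geq1$.

For $Z=\sum p_j\partial_{p_j}$, we get $ZW_s=W_s/2+O(1)$. So for large $c$ the flow crosses $\{|W_s|=c\}$ only outward, and $H_s$ projects injectively and immersively to the boundary at infinity. For $s=0$, the first formula in \eqref{eq:horizontal} shows that the same holds after adding $\psi$, for every $K\geq0$. We may therefore deform the pair to $K=0$.

Put $q_j=a_s(p_j)a_s'(p_j)$. On $H_s$ some $p_j$ is at least $1$, so $\sum q_j$ is bounded below and $H_s$ is symplectic. Its Liouville field is the symplectic projection of $Z$. Subtracting the normal component gives
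\begin{equation}\label{eq:ode}
\begin{gathered}
\dot p_j=p_j-\on{Re}(\bar\zeta v_j),\qquad\dot v_j=p_ja_s'(p_j)e^{i\theta_j}-\zeta q_j,\\
\zeta=\frac{\sum p_ja_s'(p_j)e^{i\theta_j}}{\sum q_j}=\frac{c/2+O(1)}{\sum q_j}.
\end{gathered}
\end{equation}
In particular $\zeta$ is bounded. Let $\ell$ be a smooth function with $\ell(p)=|p|$ for $|p|\geq1$. Since $\sum\ell'(p_j)v_j=c+O(1)$, the derivative of $\sum\ell(p_j)$ along \eqref{eq:ode} is $\sum|p_j|$ plus a bounded term. Hence a large sublevel set of this function cuts out a family of Liouville domains in the $H_s$. This is a deformation of pairs.

Now let $s=1$. Put $y_j=\on{Im}v_j$, so that $\sum y_j=0$. Put $k_j=p_ja_1'(p_j)/a_1(p_j)$ if $p_j>0$, and $k_j=\frac12$ otherwise; then $k_j\geq\frac12$. By \eqref{eq:ode},
\[
\dot y_j=k_jy_j-q_j\frac{\sum_ik_iy_i}{\sum_iq_i}.
\]
The right derivative of $\sum|y_j|$ is therefore at least
\[
\sum k_j|y_j|-\Big|\sum k_jy_j\Big|=2\min\Big(\sum_{y_j>0}k_j|y_j|,\sum_{y_j<0}k_j|y_j|\Big)\geq\frac12\sum|y_j|.
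\]
So on a bounded orbit every $v_j$ is real, and $\zeta$ is real and positive. If $p_j<0$, then $\dot p_j=p_j$. If $p_j>0$ and $v_j<0$, then $\dot p_j>p_j$ and these signs persist. In both cases the orbit is unbounded. Thus on the skeleton, for each $j$, either $p_j=0$, or $p_j>0$ and $\theta_j=0$. That is, the skeleton lies in $H_1\cap\LL_{\CC^n}$.

Conversely, $H_1\cap\LL_{\CC^n}$ is compact and invariant under \eqref{eq:ode}, so it is the skeleton. It meets every ray of $\LL_{\CC^n}\setminus T^n$ exactly once, which proves the proposition.
\end{proof}

Lemma \ref{lem:join} and Propositions \ref{prop:hypersurface} and \ref{prop:pants} together prove Theorem \ref{thm:skeleton}.

\section{SYZ geometry and monoidal structures}\label{sec:syz}

In \cite[\S4]{G}, the variety $X_{n,m}$ is obtained from $\CC^n\times(\CC^\times)^m$ by a non-toric blowup. Theorem \ref{thm:general} shows that $J_m$ is mirror to this operation for any pair that has a mirror, toric or not.

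\begin{corollary}\label{cor:blowup}
Work over $\CC$. Let $Y$ be a smooth variety and $i:D\to Y$ an effective divisor with canonical section $s_D$. Suppose a stably polarized pair $(E,F)$ with tame relative skeleton is mirror to $(Y,D)$, in the sense that $r^\ell$ is equivalent to $i_*:\on{IndCoh}(D)\to\on{QCoh}(Y)$. Then
\[
\Fuk(J_m(E,F))\simeq\on{Coh}(Y_m),\qquad Y_m=\{s_D=\Sigma\}\subset\on{Tot}\mathcal O(-D)\times(\CC^\times)^m.
\]
\end{corollary}

\begin{proof}
The cofiber of $i_*i^!\to\id$ is tensor product with $\mathcal O(D)$, and $\gamma=s_D$. The tensor algebra of a line bundle is its symmetric algebra, so $\cT=\on{QCoh}(\on{Tot}\mathcal O(-D))$ and $w=s_D$. The locus where $w-h\neq0$ in $\on{Tot}\mathcal O(-D)\times(\CC^\times)^{m-1}$ is the smooth variety $Y_m$. Now apply Theorem \ref{thm:general}, in the form proved for $J_m(E,F)$.
\end{proof}

The variety $Y_m$ is the blowup of $Y\times(\CC^\times)^m$ along $D\times\{\Sigma=0\}$, with the proper transform of $D\times(\CC^\times)^m$ removed. The hypothesis of the corollary is the form in which mirror symmetry for toric pairs is proved in \cite{GS}.

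\begin{example}
Let $W$ be any nonconstant polynomial on $E=\CC^n$. The kernel of $r$ is $\on{Ind}\Fuk(\CC^n)=0$. For an object of $\cT$ we have $r(w)=0$, so $M[w^{-1}]=0$, and hence $w-1$ is automatically invertible. Thus for general $c$, and over any $\EE_\infty$-ring,
\[
\on{Ind}\Fuk(\{z_0z_1+W=c\})\simeq\cT.
\]
\end{example}

We finish with the obstruction to a monoidal structure. If $B$ is an $\EE_2$-ring and $x\in\pi_0B$, exchanging two copies of $x$ by a half-turn gives a loop in $\Omega^\infty B$ based at $x^2$. Translating it to $0$ defines $\Sq(x)\in\pi_1B$. This operation is natural for $\EE_2$-maps.

For an $\EE_\infty$-ring, $\Sq$ comes from restricting the total squaring operation to $S^1\subset B\Sigma_2$. The transfer class restricts there to $2+\eta$. So the addition formula for power operations \cite[Ch.~VIII]{BMMS} gives
\begin{equation}\label{eq:sq}
\Sq(x+y)=\Sq(x)+\Sq(y)+\eta xy,\qquad\Sq(-x)=\Sq(x)+\eta x^2.
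\end{equation}
In the group ring of a discrete abelian group, $\Sq$ vanishes on group elements, since the loop lies in the discrete group.

\begin{proof}[Proof of Theorem \ref{thm:nogo}]
Write $A=A_{n,m}$, $\Pi=z_1\cdots z_n$, and $A'=\Sph[\ZZ^{m+n}]$. An object of \eqref{eq:glue} is supported on $\TT$ exactly when $rM=0$, that is, when $\Pi$ acts invertibly. So \eqref{eq:viterbo} is extension of scalars along an $\EE_1$-map $A\to A[\Pi^{-1}]\simeq A'$. On homotopy groups it is the inclusion
\[
\ZZ[X_{n,m}]\otimes\pi_*\Sph\subset\ZZ[z_1^\pm,\dots,z_n^\pm,u_1^\pm,\dots,u_m^\pm]\otimes\pi_*\Sph,\qquad z_0\mapsto\Sigma/\Pi.
\]
The identification of $\mush(\TT)$ with $\Loc(\TT)$ is determined only up to tensoring with an invertible local system. This can change the signs of monomials, and we allow arbitrary signs below.

Suppose that $\Perf(A)$ has a monoidal structure, with unit $U$, for which \eqref{eq:viterbo} is monoidal. We obtain a map
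\[
\on{End}_A(U)\longrightarrow A'
\]
which is multiplicatively $\EE_2$, for the standard structure on the group ring $A'$.

We claim that its image on homotopy groups is exactly $\pi_*A$. Using the given $\EE_\infty$-structure on $A$, we have the unit and trace maps
\[
A\longrightarrow\on{End}_A(U)\longrightarrow A.
\]
Since $U[\Pi^{-1}]$ is free of rank one, these become mutually inverse after inverting $\Pi$. The unit shows that the image contains $\pi_*A$, and the trace shows that it is contained in $\pi_*A$.

By naturality, the element $\Sq(z_0)\in\pi_1A'$ must lie in $\pi_1A=\eta\cdot\FF_2[X_{n,m}]$. Put $u_0=1$, so that $z_0=\sum_{j=0}^m\pm u_j/\Pi$. By \eqref{eq:sq},
\[
\Sq(z_0)=\eta\,\Pi^{-2}\Xi,\qquad\Xi=\sum_{0\leq i<j\leq m}u_iu_j+\sum_{j\in I}u_j^2,
\]
where $I$ is the set of indices with a minus sign. The part of $\FF_2[X_{n,m}]$ of degree $(-2,\dots,-2)$ in $z_1,\dots,z_n$ is $\Pi^{-2}\Sigma^2\,\FF_2[u^\pm]$. So $\Sigma^2=\sum u_j^2$ must divide $\Xi$ in $\FF_2[u^\pm]$. The Newton polytope of $\Xi$ is contained in that of $\Sigma^2$, so the quotient is a constant. But the monomial $u_0u_1$ occurs in $\Xi$ and not in $\Sigma^2$. This contradiction proves the theorem.
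\end{proof}

\begin{thebibliography}{99}

\bibitem{AS} M. Abouzaid and Z. Sylvan, \emph{Homological mirror symmetry for local SYZ singularities}, arXiv:2107.05068.

\bibitem{BH} Q. Bai and Y. Hu, \emph{Toric mirror symmetry for homotopy theorists}, arXiv:2501.06649.

\bibitem{BMMS} R. Bruner, J. P. May, J. McClure, and M. Steinberger, \emph{$H_\infty$ ring spectra and their applications}, Lecture Notes in Math. 1176, Springer, 1986.

\bibitem{El} Y. Eliashberg, \emph{Weinstein manifolds revisited}, Proc. Sympos. Pure Math. 99, Amer. Math. Soc., 2018.

\bibitem{FSZ} B. Fang, Y. Sun, and P. Zhou, \emph{Homological mirror symmetry for conic bundle}, arXiv:2605.16040.

\bibitem{G} B. Gammage, \emph{Local mirror symmetry via SYZ}, arXiv:2105.12863.

\bibitem{GS} B. Gammage and V. Shende, \emph{Mirror symmetry for very affine hypersurfaces}, Acta Math. 229 (2022).

\bibitem{GPS3} S. Ganatra, J. Pardon, and V. Shende, \emph{Microlocal Morse theory of wrapped Fukaya categories}, Ann. of Math. 199 (2024).

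\bibitem{J} M. Jeffs, \emph{Mirror symmetry and Fukaya categories of singular hypersurfaces}, arXiv:2012.09764.

\bibitem{Kuo} C. Kuo, \emph{Wrapped sheaves}, Adv. Math. 415 (2023).

\bibitem{KL1} C. Kuo and W. Li, \emph{Spherical adjunction and Serre functor from microlocalization}, arXiv:2210.06643.

\bibitem{KL2} C. Kuo and W. Li, \emph{Duality and kernels in microlocal geometry}, arXiv:2405.15211.

\bibitem{LU} Y. Lekili and K. Ueda, \emph{Rabinowitz Fukaya categories as cluster categories}, arXiv:2406.15915.

\bibitem{Li} W. Li, \emph{Lagrangian cobordism functor in microlocal sheaf theory I}, arXiv:2108.10914.

\bibitem{LNS} W. Li, D. Nadler, and V. Shende, \emph{Microsheaf composition of Lagrangian correspondences}, arXiv:2511.19814.

\bibitem{HA} J. Lurie, \emph{Higher algebra}, 2017.

\bibitem{N1} D. Nadler, \emph{Mirror symmetry for the Landau--Ginzburg A-model $M=\CC^n$, $W=z_1\cdots z_n$}, Duke Math. J. 168 (2019).

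\bibitem{N2} D. Nadler, \emph{Wrapped microlocal sheaves on pairs of pants}, arXiv:1604.00114.

\bibitem{NS} D. Nadler and V. Shende, \emph{Sheaf quantization in Weinstein symplectic manifolds}, arXiv:2007.10154.

\bibitem{S1} P. Seidel, \emph{A biased view of symplectic cohomology}, Current Developments in Mathematics 2006, Int. Press, 2008.

\bibitem{S2} P. Seidel, \emph{Suspending Lefschetz fibrations, with an application to local mirror symmetry}, arXiv:0907.2063.

\bibitem{Sy} Z. Sylvan, \emph{Orlov and Viterbo functors in partially wrapped Fukaya categories}, arXiv:1908.02317.

\end{thebibliography}

\end{document}
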